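\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\CT}{CT}
\def\calF{\mathscr{F}}
\def\calV{\mathscr{V}}
\def\calK{\mathscr{K}}
\def\calN{\mathscr{N}}
\def\calS{\mathscr{S}}
\def\frC{\mathfrak{C}}
\def\frD{\mathfrak{D}}
\def\frL{\mathfrak{L}}
\def\frM{\mathfrak{M}}
\def\frQ{\mathfrak{Q}}
\def\frV{\mathfrak{V}}
\def\frW{\mathfrak{W}}
\def\frZ{\mathfrak{Z}}
\def\bw{\mathbf{w}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}

\begin{document}

\title{Parking functions, Kac--Moody lattices and vertex operators}
\author{Claude}
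\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko obtained the parking function modules by applying nonnegative modes of lattice vertex operators to a vacuum vector. We compute the graded characters of the analogous spaces, at every level, for every lattice with a basis satisfying $(f_p,f_r)\le2\delta_{pr}$. This class contains the Euler forms of symmetric quivers and the root lattices of all symmetric Kac--Moody algebras. It is exactly the class for which the generating function of dimensions is multiplicative in the vacuum. The proof is elementary. For root lattices, it yields a description of the cohomology rings of Nakajima quiver varieties by iterated residues, and a vertex operator interpretation of all coefficients of Kac polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of results}
Let $H$ be a lattice with a basis $f_1,\ldots,f_k$ and an integer-valued symmetric bilinear form, possibly degenerate. The subscripts are called \emph{colours}. We put $\NN=\{0,1,\ldots\}$ and identify $d\in\NN^k$ with $\sum d_pf_p$. Each colour gives a vertex operator
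$$
e_p(u)=\sum_{i\in\ZZ}e_p[i]u^{-i-1}
$$
on a sum $\frV$ of Fock spaces. Each $w\in\NN^k$ gives a vacuum vector $v_w\in\frV$, with $e_p[i]v_w=0$ exactly when $i\ge w_p$. The definitions are recalled in Section~\ref{summary}.

For a sequence $\bw=(w^1,\ldots,w^\ell)$ in $\NN^k$, put $v_\bw=v_{w^1}\otimes\dots\otimes v_{w^\ell}$, and let $e_p[i]$ act on the tensor product of superspaces $\frV^{\otimes\ell}$ by the Leibniz rule. We call $\ell$ the \emph{level}, and set $w^a=0$ for $a>\ell$. Our object of study is the span $\frQ(\bw)$ of all monomials
$$
e_{p_1}[i_1]e_{p_2}[i_2]\cdots e_{p_n}[i_n]\,v_\bw,\qquad n\ge0,\quad i_1,\ldots,i_n\ge0.
$$
Such a monomial has \emph{content} $d=f_{p_1}+\dots+f_{p_n}$ and \emph{degree} $j=i_1+\dots+i_n$. For a space $X$ graded by content and degree, we write $\ch X=\sum\dim X_{d,j}\,x^dq^j$.

The main theorem of Dotsenko~\cite{Do} concerns the case where $(f_p,f_r)=-1$ for all $p,r$, the level is one, and $w=(1,\ldots,1)$. It identifies $\ch\frQ(w)$ at $q=1$ with the sum of the Frobenius characters of the parking function modules. We assume only that
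\begin{equation}\label{range}
(f_p,f_p)\le2\quad\text{for all }p,\qquad (f_p,f_r)\le0\quad\text{for all }p\ne r.
\end{equation}
A colour $p$ is \emph{real} if $(f_p,f_p)=2$, and \emph{imaginary} otherwise. The sequence $\bw$ is \emph{decreasing} if $w^1\ge w^2\ge\cdots$ componentwise; at level one this is no restriction. Put
$$
\phi(d)=\tfrac12(d,d)+\sum_p\bigl(1-\tfrac12(f_p,f_p)\bigr)d_p,
\qquad (t)_d=\prod_p\prod_{j=1}^{d_p}(1-t^j),
$$
and
$$
A_\bw=\sum_{d^1\ge d^2\ge\cdots}\ \prod_{a\ge1}
\frac{q^{\,w^a\cdot d^a-\phi(d^a)}\,x^{d^a}}{(q^{-1})_{d^a-d^{a+1}}}.
$$
The sum is over the eventually zero decreasing sequences in $\NN^k$ such that $d^2_p=0$ for every imaginary colour~$p$.

\begin{theorem}\label{CharTh}
If \eqref{range} holds and $\bw$ is decreasing, then
$$
\ch\frQ(\bw)=A_\bw/A_0.
$$
\end{theorem}

The next result gives the dimensions and explains the role of~\eqref{range}. Let $S$ be the set of pairs $(p,a)$, where $a\ge1$ for real $p$ and $a=1$ for imaginary~$p$. Consider the equations
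\begin{equation}\label{Qsys}
Q_{p,a}^2=Q_{p,a-1}Q_{p,a+1}+x_p^a\prod_rQ_{r,a}^{\,2\delta_{pr}-(f_p,f_r)},
\qquad(p,a)\in S.
\end{equation}
The unknowns are power series in $x_1,\ldots,x_k$ with constant term~$1$. We require that $Q_{p,0}=1$, that $Q_{p,a}=Q_{p,1}$ for imaginary $p$ and $a\ge1$, and that $Q_{p,a}$ has a formal limit as $a\to\infty$. We shall see that there is a unique solution.

\begin{theorem}\label{DimTh}
\begin{enumerate}
\item If \eqref{range} holds and $\bw$ is decreasing, then
$$
\ch\frQ(\bw)\big|_{q=1}=\prod_p\prod_{a\ge1}Q_{p,a}^{\,w^a_p-w^{a+1}_p}.
$$
\item If \eqref{range} holds and $\bw_1,\ldots,\bw_n$ are decreasing sequences of the same length, then $\frQ(\bw_1+\dots+\bw_n)$ is isomorphic to the fusion product of $\frQ(\bw_1),\ldots,\frQ(\bw_n)$, for any choice of distinct evaluation points.
\item Conversely, let $H$ be any lattice with a basis. Suppose that $\ch\frQ(w+w')$ equals $\ch\frQ(w)\ch\frQ(w')$ at $q=1$, for all $w,w'\in\NN^k$. Then \eqref{range} holds.
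\end{enumerate}
\end{theorem}

For example, let $(f_p,f_r)=-m\le0$ for all $p,r$, and let $w=(1,\ldots,1)$. By~\eqref{Qsys}, the series $F=\prod_pQ_{p,1}$ satisfies $F=\prod_p(1-x_pF^m)^{-1}$. Lagrange inversion shows that its part of degree $n$ is
$$
\frac1{mn+1}\,[t^n]\prod_p(1-x_pt)^{-mn-1}.
$$
This is the Frobenius character of $m$-parking functions, and for $k=n$ the coefficient of $x_1\cdots x_n$ is $(mn+1)^{n-1}$. Thus we recover the formulae of~\cite{Do}.

At the other extreme, suppose that \eqref{range} holds and all colours are real. Then $H$ is the root lattice of a loop-free quiver with $-(f_p,f_r)$ edges between $p$ and~$r$. Let $\frM(d,w)$ be its Nakajima quiver variety~\cite{Na}. Let $\Lambda_d$ be the algebra of polynomials in variables $u_{p,i}$, $1\le i\le d_p$, that are symmetric in each colour. Evaluation on the Chern roots of the tautological bundles defines the Kirwan map $\Lambda_d\to H^*(\frM(d,w),\CC)$. Finally, let $\partial$ be the translation operator of~$\frV$, and let $\frC\subset\frV$ be the vertex Lie algebra generated by the fields~$e_p(u)$.

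\begin{theorem}\label{QuiverTh}
Let $H$ be the root lattice of a loop-free quiver.
\begin{enumerate}
\item The space $\frQ(w)_d$ is naturally isomorphic to $H_*(\frM(d,w),\CC)$. The Kirwan map is surjective, and its kernel consists of the polynomials annihilated by all the iterated residues~\eqref{residue} with $i_1,\ldots,i_n\ge0$.
\item The coefficient of $q^j$ in the Kac polynomial of the dimension vector $d$ is the dimension of the part of $\frC/\partial\frC$ of content $d$ and conformal weight $1-j$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}
The closest earlier result is due to Dotsenko and Mozgovoy~\cite{DM}. They treat level one and Euler forms of symmetric quivers, that is, the case with no real colours, by means of modules over cohomological Hall algebras. For root lattices of type ADE, our spaces are generalised Demazure modules. Their relation to fusion products and fermionic formulae is known from~\cite{AK,CL,DK,FoL,Nao}, and \eqref{Qsys} is then the Kirillov--Reshetikhin $Q$-system; see~\cite{KNT}. To our knowledge, Theorems~\ref{CharTh} and~\ref{DimTh} are new for lattices that mix real and imaginary colours, and for root lattices of infinite type at higher levels.

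For root lattices at level one, the ratio $A_w/A_0$ is Hausel's formula for Betti numbers~\cite{Ha}, which Mozgovoy related to fermionic forms~\cite{Mo}. In this case one could also approach Theorem~\ref{CharTh} through the Kirwan surjectivity theorem of McGerty and Nevins~\cite{MN} and generation results such as those of~\cite{SV}. We argue in the opposite direction, and the surjectivity in Theorem~\ref{QuiverTh}, which is due to~\cite{MN}, comes out as a by-product. So does the positivity of Kac polynomials of loop-free quivers, first proved in~\cite{HLRV}.

The idea of the proof is to tensor $v_\bw$ with many copies of~$v_0$ and then apply \emph{all} modes. The resulting principal subspace is induced from $\frQ(\bw)$, and its character can be computed directly.

In Section~\ref{summary}, we collect the facts on vertex operators that we need. The use of the vertex Lie algebra and of the Poincar\'e--Birkhoff--Witt theorem follows~\cite{DM,Ro}.

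In Section~\ref{main}, we prove the three theorems. We compute characters of principal subspaces using the filtration of Feigin and Stoyanovsky~\cite{FS} together with a tensor product realisation, as in Georgiev's work~\cite{Ge} on type~$A$. At level one these characters are known for all lattices~\cite{MP,Ro}.

The appendix contains a mixed example, the case of negative~$m$, and some open problems. The ground field is~$\CC$. Unlike~\cite{Do}, we use left modules.

\section{Lattice vertex operators: a summary}\label{summary}

In this section $H$ and $\bw$ are arbitrary. Our reference for vertex algebras is~\cite{Kac}.

\subsection{General statements}
Regard $w\in\ZZ^k$ as the linear form $d\mapsto w\cdot d$ on $H$. Equip $\widetilde H=H\oplus\ZZ^k$ with the nondegenerate form
$$
(d+w,d'+w')=(d,d')-w\cdot d'-w'\cdot d.
$$
Let $\frV=\bigoplus_{g\in\widetilde H}\calF_g$ be the corresponding lattice vertex superalgebra. The Fock space $\calF_g$ has vacuum vector $v_g$ and parity $(g,g)\bmod2$. The field of a vector $c$ is written $Y(c,u)=\sum c[i]u^{-i-1}$, and the Heisenberg operators are written $g[j]$. We put $e_p(u)=Y(v_{f_p},u)$.

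Let $I$ be a finite ordered set whose elements $i$ have colours $p(i)$. Put
$$
\omega_w(I)=\prod_{i\in I}u_i^{-w_{p(i)}}
\prod_{\substack{i,j\in I\\ i<j}}(u_i-u_j)^{(f_{p(i)},f_{p(j)})}.
$$
If $I=\{1,\ldots,n\}$ has content $d$, the product formula for vertex operators reads
\begin{equation}\label{product}
e_{p(1)}(u_1)\cdots e_{p(n)}(u_n)v_w
=\pm\,\omega_w(I)\exp\Bigl(\sum_{i\in I}\sum_{j>0}f_{p(i)}[-j]\frac{u_i^j}{j}\Bigr)v_{d+w},
\end{equation}
with the right side expanded in the region $|u_1|>\dots>|u_n|$. Only the Heisenberg operators of $H$ occur in it. Hence, at level one, our monomials agree with those of~\cite{Do} up to signs and reversal of order.

The operator $e_p[i]$ raises conformal weight by $\frac12(f_p,f_p)-1-i$. It follows that content and degree are well defined gradings on the span of all monomials applied to~$v_\bw$. For a fixed content, the degree is bounded above and the homogeneous components are finite-dimensional. In particular, $\dim\frQ(\bw)_d<\infty$.

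\begin{definition}
Let $\frL$ be the Lie superalgebra of operators on $\frV$ generated by all the $e_p[i]$, and $\frL_{\ge0}$ the subalgebra generated by those with $i\ge0$. Let $\frC$ be the smallest subspace of $\frV$ that contains all $v_{f_p}$ and is closed under $\partial$ and under the products $b[i]c$ with $i\ge0$.
\end{definition}

\begin{proposition}\label{annih}
The map $X\mapsto Xv_0$ induces an isomorphism $\frL/\frL_{\ge0}\cong\frC$.
\end{proposition}

\begin{proof}
We use the standard identities
\begin{gather}
[b[i],c[j]]=\sum_{t\ge0}\binom it(b[t]c)[i+j-t],\qquad(\partial c)[j]=-j\,c[j-1],\label{comm}\\
(b[i]c)[j]=\sum_{t=0}^i(-1)^t\binom it[b[i-t],c[j+t]]\qquad(i\ge0).\notag
\end{gather}
They show that $\frL$ is the span of all $c[j]$ with $c\in\frC$, and that $\frL_{\ge0}$ is the span of those with $j\ge0$. They also show that a combination of negative modes can be written as $c[-1]$ with $c\in\frC$. It remains to recall that $c[-1]v_0=c$, and that $c[j]v_0=0$ for $j\ge0$.
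\end{proof}

\subsection{Principal subspaces}

\begin{definition}
The \emph{principal subspace} is $\frW(\bw)=U(\frL)v_\bw\subset\frV^{\otimes\ell}$. It contains $\frQ(\bw)=U(\frL_{\ge0})v_\bw$.
\end{definition}

Fix a coloured set $I=\{1,\ldots,n\}$ of content $d$. For $\psi$ in the graded dual of $\frV^{\otimes\ell}$, the series
$$
F_\psi=\psi\bigl(e_{p(1)}(u_1)\cdots e_{p(n)}(u_n)v_\bw\bigr)
$$
is the expansion of a rational function. By locality, reordering the fields changes this function only by the Koszul sign. In particular, $F_\psi$ is symmetric in the variables of colour $p$ if $(f_p,f_p)$ is even, and skew-symmetric if it is odd. Let $\frD_d$ be the space of all the functions~$F_\psi$.

\begin{proposition}\label{dual}
The space $\frD_d$ is the graded dual of $\frW(\bw)_d$, and functions of degree $D$ pair with vectors of degree $-D-n$. It is spanned by the functions
\begin{equation}\label{shuffle}
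\sum_{I=I_1\sqcup\dots\sqcup I_\ell}\pm\prod_{a=1}^\ell P_a(u_i:i\in I_a)\,\omega_{w^a}(I_a).
\end{equation}
Here $c^1+\dots+c^\ell=d$ is any decomposition in $\NN^k$, the polynomials $P_a\in\Lambda_{c^a}$ are arbitrary, and the sum is over the decompositions in which $I_a$ has content~$c^a$. Permutations of the variables of a colour with $(f_p,f_p)$ even permute the summands, signs included.
\end{proposition}

\begin{proof}
A functional $\psi$ vanishes on $\frW(\bw)_d$ if and only if the series for all orderings of the fields vanish, that is, if and only if $F_\psi=0$. This proves the first claim.

Write $e_p(u)=\sum_ae_p^{(a)}(u)$, where $e_p^{(a)}(u)$ acts on the $a$-th factor. Take $\psi=\psi_1\otimes\dots\otimes\psi_\ell$ with $\psi_a$ supported on $\calF_{c^a+w^a}$, and apply~\eqref{product} in each factor. The matrix coefficients of the exponential in~\eqref{product} are all the polynomials in the power sums of each colour. This gives~\eqref{shuffle}. The last claim is locality of the even fields~$e_p^{(a)}(u)$.
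\end{proof}

At level one, $\frD_d=\omega_w(I)\Lambda_d$. Thus $\frW(w)_d$ is the graded dual of $\Lambda_d$, and the monomial $e_{p(1)}[i_1]\cdots e_{p(n)}[i_n]v_w$ is, up to sign, the functional
\begin{equation}\label{residue}
P\longmapsto\Res\ u_1^{i_1}\cdots u_n^{i_n}\,P\,\omega_w(I).
\end{equation}
Here $\Res$ is the coefficient of $(u_1\cdots u_n)^{-1}$ in the expansion for $|u_1|>\dots>|u_n|$, and $I$ may carry any colouring of content~$d$.

\section{The main theorem}\label{main}

In this section, except in the proof of Theorem~\ref{DimTh}(3), we assume that \eqref{range} holds and that $\bw$ is decreasing.

\subsection{Strings}
Fix a content $d$, put $n=\sum d_p$, and assume that $\ell\ge n$.

\begin{definition}
A \emph{shape} is a tuple of partitions $\lambda=(\lambda^1,\ldots,\lambda^k)$ with $|\lambda^p|=d_p$, such that $\lambda^p=(1^{d_p})$ for imaginary~$p$. Its parts are called \emph{strings}. A string $s$ has a colour $p(s)$ and a length $|s|$.
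\end{definition}

Given a shape $\lambda$, divide the variables of each colour into groups whose sizes are the lengths of the strings. Let $\rho_\lambda$ be the substitution that sets all the variables of the string $s$ equal to a new variable~$z_s$. It is defined on each summand of~\eqref{shuffle}, since there are no poles between variables of the same real colour.

Order the partitions of each $d_p$ lexicographically, and then order shapes lexicographically. Put
$$
\Gamma_\lambda=\{F\in\frD_d:\rho_\mu F=0\text{ for all }\mu>\lambda\}.
$$
For the largest shape $\Gamma_\lambda=\frD_d$, and for the smallest one $\rho_\lambda$ is injective. Hence these subspaces form a filtration of $\frD_d$ whose successive quotients are the spaces $\rho_\lambda(\Gamma_\lambda)$.

List the strings colour by colour, and define
$$
\Omega_\lambda=\prod_sz_s^{-(w^1_{p(s)}+\dots+w^{|s|}_{p(s)})}
\prod_{s<t}(z_s-z_t)^{(f_{p(s)},f_{p(t)})\min(|s|,|t|)}.
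$$
Let $\Lambda_\lambda$ be the algebra of polynomials in the $z_s$ that are invariant under permutations of strings of the same colour and length.

\begin{lemma}\label{upper}
We have $\rho_\lambda(\Gamma_\lambda)\subset\Omega_\lambda\Lambda_\lambda$.
\end{lemma}

\begin{proof}
Let $F\in\Gamma_\lambda$. A summand of~\eqref{shuffle} is killed by $\rho_\lambda$ if two variables of one string lie in the same~$I_a$, because it then contains the square of their difference. In every other summand, each string $s$ meets $|s|$ different sets~$I_a$. We bound the order of $\rho_\lambda F$ along each of the hyperplanes $z_s=0$ and $z_s=z_t$.

Since $\bw$ is decreasing, the pole at $z_s=0$ has order at most $w^1_{p(s)}+\dots+w^{|s|}_{p(s)}$.

Suppose that $s$ and $t$ have different colours. At most $\min(|s|,|t|)$ of the sets $I_a$ meet both strings. Each of these contributes a pole of order $-(f_{p(s)},f_{p(t)})\ge0$ at $z_s=z_t$.

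Suppose that $s$ and $t$ have the same imaginary colour $p$, so that $|s|=|t|=1$. If $(f_p,f_p)\le0$, the pole at $z_s=z_t$ has order at most $-(f_p,f_p)$. If $(f_p,f_p)=1$, then $\rho_\lambda F$ has no pole there, and it vanishes by skew-symmetry.

Finally, suppose that $s$ and $t$ have the same real colour, and let $|s|=a\ge b=|t|$. Make the substitution for all strings except $t$, and call the variables of that string $y_1,\ldots,y_b$. Denote the result by~$G$. Its restriction to $y_1=z_s$ is $\rho_\mu F$, where $\mu$ is obtained from $\lambda$ by replacing the parts $a,b$ with $a+1,1^{b-1}$. As $\mu>\lambda$, this restriction is zero. By the symmetry of~$F$,
$$
\frac{\partial G}{\partial y_1}\Big|_{y_1=z_s}
=\frac1{a+1}\,\frac{\partial}{\partial z_s}\bigl(G|_{y_1=z_s}\bigr)=0.
$$
The same holds for each $y_j$. So the numerator of $G$ is divisible by $\prod_j(y_j-z_s)^2$, and $\rho_\lambda F$ vanishes to order at least $2b$ at $z_s=z_t$.

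These bounds show that $\rho_\lambda F/\Omega_\lambda$ is a polynomial. Exchanging two strings of colour $p$ and equal length multiplies both $\rho_\lambda F$ and $\Omega_\lambda$ by $(-1)^{(f_p,f_p)}$. Hence this polynomial belongs to~$\Lambda_\lambda$.
\end{proof}

\begin{lemma}\label{lower}
We have $\rho_\lambda(\Gamma_\lambda)\supset\Omega_\lambda\Lambda_\lambda$.
\end{lemma}

\begin{proof}
Let $d^a_p$ be the number of strings of $\lambda$ of colour $p$ and length at least~$a$. Since $\ell\ge n$, we have $d^1+\dots+d^\ell=d$. Let $F$ be a function~\eqref{shuffle} with $c^a=d^a$.

Suppose that a summand of $F$ survives the substitution $\rho_\mu$. For each colour $p$, record which strings of $\mu^p$ meet which sets~$I_a$. This gives a matrix of zeros and ones whose row sums are $\mu^p$ and whose column sums form the partition conjugate to~$\lambda^p$. Counting the ones in the first $j$ rows, we get
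$$
\mu^p_1+\dots+\mu^p_j\le\sum_a\min(j,d^a_p)=\lambda^p_1+\dots+\lambda^p_j.
$$
Therefore $\mu\le\lambda$, which proves that $F\in\Gamma_\lambda$.

If $\mu=\lambda$, all these inequalities are equalities, and so the string $s$ meets precisely $I_1,\ldots,I_{|s|}$. The surviving summands differ only by permutations of variables within strings. By the last claim of Proposition~\ref{dual}, they have the same image. Consequently,
$$
\rho_\lambda F=\pm\Bigl(\prod_s|s|!\Bigr)\,\Omega_\lambda\prod_aP_a(z_s:|s|\ge a).
$$
The products $\prod_aP_a$ span an algebra. It contains the power sums over the strings of a given colour and of length at least~$a$. Taking differences, we get the power sums over the strings of a given colour and of length exactly~$a$, and these generate~$\Lambda_\lambda$.
\end{proof}

\begin{proposition}\label{principal}
The series $\ch\frW(\bw)$ and $A_\bw$ agree in all contents $d$ with $\sum d_p\le\ell$.
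\end{proposition}

\begin{proof}
By the two lemmas, the associated graded space of $\frD_d$ is $\bigoplus_\lambda\Omega_\lambda\Lambda_\lambda$. Shapes correspond bijectively to the sequences $(d^a)$ with sum $d$ in the definition of~$A_\bw$. We have
$$
\deg\Omega_\lambda=\sum_a\Bigl(\tfrac12(d^a,d^a)-\tfrac12\sum_p(f_p,f_p)d^a_p-w^a\cdot d^a\Bigr),
$$
so that $-\deg\Omega_\lambda-n=\sum_a(w^a\cdot d^a-\phi(d^a))$. The Hilbert series of $\Lambda_\lambda$ in the variable $q^{-1}$ is $\prod_a1/(q^{-1})_{d^a-d^{a+1}}$. Now apply Proposition~\ref{dual}.
\end{proof}

\subsection{Adding vacuum factors}
Now let $\ell$ be arbitrary. Write $(\bw,0^N)$ for the sequence $\bw$ followed by $N$ zeros; it is still decreasing. Since $\frL_{\ge0}$ kills $v_0$, there is a surjection
$$
\pi\colon U(\frL)\otimes_{U(\frL_{\ge0})}\frQ(\bw)\longrightarrow\frW(\bw,0^N),
\qquad X\otimes y\longmapsto X(y\otimes v_0^{\otimes N}).
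$$

\begin{proposition}\label{induced}
The map $\pi$ is bijective in all contents $d$ with $\sum d_p\le N$.
\end{proposition}

\begin{proof}
Choose an ordered homogeneous basis $\{c_\alpha\}$ of $\frC$. By Proposition~\ref{annih}, the operators $c_\alpha[-1]$ form a basis of a complement to $\frL_{\ge0}$ in~$\frL$. By the Poincar\'e--Birkhoff--Witt theorem, an element of the source of $\pi$ is uniquely a sum
$$
\xi=\sum c_{\alpha_1}[-1]\cdots c_{\alpha_j}[-1]\otimes y_{\alpha_1\ldots\alpha_j}
$$
over ordered monomials with no repeated odd factor. Suppose that $\xi\ne0$ has content~$d$, and let $j$ be the greatest length that occurs. Each $c_\alpha$ has nonzero content, so $j\le N$.

Apply to $\pi(\xi)$ the projection $\frV\to\bigoplus_{g\ne0}\calF_g$ in each of the first $j$ added factors. A term survives only if each of these factors has been acted on. Thus the shorter monomials give zero, and we are left with
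$$
\sum\pm\,y_{\alpha_1\ldots\alpha_j}\otimes
\Bigl(\sum_{\sigma\in S_j}\pm\,c_{\alpha_{\sigma(1)}}\otimes\dots\otimes c_{\alpha_{\sigma(j)}}\Bigr)
\otimes v_0^{\otimes(N-j)},
$$
with Koszul signs. The supersymmetric tensors in brackets are linearly independent. Hence $\pi(\xi)\ne0$.
\end{proof}

\subsection{The $Q$-system}
For $s=(p,a)$ and $t=(r,c)$ in $S$, put $K_{st}=(f_p,f_r)\min(a,c)$. Introduce variables $y_s$, and give $y_{(p,a)}$ order $a$ for the purposes of formal convergence. For any function $b\colon S\to\ZZ$, define
$$
B_b(y)=\sum_\nu\frac{q^{\,b\cdot\nu-\frac12\nu\cdot K\nu}\,y^\nu}{(q^{-1})_\nu},
$$
where $\nu$ runs over the finitely supported functions $S\to\NN$. The following property of such sums is standard; we include the proof.

\begin{lemma}\label{limit}
The coefficients of $R_b=B_b/B_0$ are Laurent polynomials in $q^{1/2}$. At $q^{1/2}=1$ we have $R_b=\prod_s\zeta_s^{b_s}$, where the $\zeta_s\equiv1\bmod y_s$ are the unique series satisfying
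\begin{equation}\label{nahm}
1-\zeta_s^{-1}=y_s\prod_t\zeta_t^{-K_{st}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon_s$ be the unit vector corresponding to $s$. Writing $q^{\nu_s}-1=q^{\nu_s}(1-q^{-\nu_s})$ and shifting $\nu_s$ by one, we find
\begin{equation}\label{rec}
R_{b+\epsilon_s}-R_b=q^{\,b_s+1-K_{ss}/2}\,y_s\,R_{b+\epsilon_s-K\epsilon_s}.
\end{equation}
Each coefficient of $R_b$ depends on finitely many of the $b_s$, and $R_0=1$. So the first claim follows from~\eqref{rec} by induction on the order in~$y$.

Next, $B_{b+b'}(y)=B_b(q^{b'}y)$, whence $R_{b+b'}(y)=R_b(q^{b'}y)R_{b'}(y)$. At $q^{1/2}=1$ this gives $R_b=\prod\zeta_s^{b_s}$, where $\zeta_s$ is the value of~$R_{\epsilon_s}$. Equation~\eqref{rec} with $b=0$ becomes~\eqref{nahm}, which determines the $\zeta_s$ order by order.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{CharTh}]
Appending zeros to $\bw$ does not change $A_\bw$. Apply Proposition~\ref{principal} to $(\bw,0^N)$, use Proposition~\ref{induced}, and let $N$ grow. We obtain
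$$
A_\bw=\ch\Sym(\frC)\cdot\ch\frQ(\bw),
$$
where $\Sym$ denotes the supersymmetric algebra. Since $\frQ(0)=\CC v_0$, the case $\bw=0$ reads
\begin{equation}\label{denominator}
A_0=\ch\Sym(\frC).
\end{equation}
Dividing one identity by the other proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DimTh}]
(1) Put $\nu_{(p,a)}=d^a_p-d^{a+1}_p$. Then $\nu\cdot K\nu=\sum_a(d^a,d^a)$, and $A_\bw=B_b(y)$ for
$$
b_{(p,c)}=w_p^1+\dots+w_p^c=\sum_a(w_p^a-w_p^{a+1})\min(a,c),
\qquad y_{(p,c)}=\bigl(q^{(f_p,f_p)/2-1}x_p\bigr)^c.
$$
Now set $q^{1/2}=1$. The substitutions
$$
Q_{p,a}=\prod_{c:\,(p,c)\in S}\zeta_{(p,c)}^{\min(a,c)},
\qquad\zeta_{(p,a)}=\frac{Q_{p,a}^2}{Q_{p,a-1}Q_{p,a+1}}
$$
are mutually inverse bijections between families $\zeta$ with constant terms $1$ that tend to $1$, and families $Q$ normalised as in the introduction. They turn \eqref{nahm} into~\eqref{Qsys}. So \eqref{Qsys} has a unique solution, and the formula follows from Theorem~\ref{CharTh} and Lemma~\ref{limit}.

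(2) We first recall the definition of the fusion product~\cite{FL}. Choose distinct $z_1,\ldots,z_n\in\CC$. For $i\ge0$, let $e_p[i]$ act on $T=\bigotimes_j\frQ(\bw_j)$ by the Leibniz rule, using the operator $\sum_t\binom itz_j^{i-t}e_p[t]$ on the $j$-th factor. Let $T'\subset T$ be the submodule generated by $v=\bigotimes_jv_{\bw_j}$, filtered by the degree of monomials. The fusion product is $\operatorname{gr}T'$.

Put $\bw=\sum\bw_j$. In the vertex superalgebra $\frV^{\otimes\ell}$, consider
$$
\Theta(y_1\otimes\dots\otimes y_n)=Y(y_1,z_1)\cdots Y(y_n,z_n)\,v_0^{\otimes\ell}.
$$
Each component of fixed conformal weight is a rational function with poles only on the diagonals. So $\Theta$ maps $T$ to the completion of $\frV^{\otimes\ell}$ with respect to conformal weight. By~\eqref{comm}, it commutes with all $e_p[i]$, $i\ge0$. The sublattice $\ZZ^k\subset\widetilde H$ is isotropic, so $\Theta(v)$ is $\pm v_\bw$ plus terms of greater conformal weight.

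Suppose that a noncommutative polynomial $X$ of fixed content in these modes kills~$v$. Let $X_0$ be its part of top degree. Taking the component of least possible conformal weight in $X\Theta(v)=0$, we get $X_0v_\bw=0$. Hence $\operatorname{gr}T'$ surjects onto $\frQ(\bw)$. By part~(1), $T$ and $\frQ(\bw)$ have the same dimension in every content. Therefore $T'=T$ and the surjection is an isomorphism.

(3) Let $\varpi_p\in\NN^k$ be the unit vectors, and take any two colours $p,r$, possibly equal. The space $\frQ(\varpi_p)$ contains the nonzero vector $e_p[0]v_{\varpi_p}$. So multiplicativity forces $\frQ(\varpi_p+\varpi_r)$ to be nonzero in content $f_p+f_r$. In this content $\omega_{\varpi_p+\varpi_r}(I)$ has degree $(f_p,f_r)-2-2\delta_{pr}$. The residue~\eqref{residue} with $i_1,i_2\ge0$ vanishes unless this degree is at most~$-2$. Thus $(f_p,f_r)\le2\delta_{pr}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{QuiverTh}]
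(1) Hausel's theorem~\cite{Ha} states that $\frM(d,w)$ has no odd cohomology, and that
$$
\sum_{d,j}\dim H^{2j}(\frM(d,w),\CC)\,q^{\,w\cdot d-\frac12(d,d)-j}x^d=A_w/A_0.
$$
By Theorem~\ref{CharTh}, it follows that $\dim\frQ(w)_d=\dim H^*(\frM(d,w),\CC)$.

We use the stability condition under which a representation is generated by the image of the framing. Let $\frZ(d)\subset\frM(d,w)$ be the projective subvariety of nilpotent representations whose maps to the framing vanish. Let $\calV_p$ be the tautological bundles, with Chern roots~$u_{p,j}$. We claim that each functional in $\frQ(w)_d$ has the form $P\mapsto\int_ZP$ for an algebraic cycle $Z$ on $\frZ(d)$ with complex coefficients. For $d=0$ this is clear. We check that the property is preserved by $e_p[i]$, $i\ge0$, using the Hecke correspondences of~\cite{Na}.

On $\frZ(d)$, the arrows leaving and entering $p$, taken with the signs of the moment map equation, form a complex
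$$
\calV_p\xrightarrow{\ \alpha\ }\calN=\mathscr O^{\oplus w_p}\oplus
\bigoplus_{r\ne p}\calV_r^{\oplus-(f_p,f_r)}\xrightarrow{\ \beta\ }\calV_p.
$$
The map $\beta$ is onto by stability. Let $\calK=\ker\beta$, let $\tau\colon\mathbb P\to\frZ(d)$ be the bundle of one-dimensional quotients $\calS$ of~$\calK$, and put $u=c_1(\calS)$. On the zero locus of the composite $\calV_p\to\calK\to\calS$, replace $\calV_p$ by $\calN/\ker(\calK\to\calS)$, and let the arrows leaving $p$ factor through~$\calV_p$. The new representation is stable and nilpotent, and satisfies the moment map equations. This defines a morphism from the zero locus to $\frZ(d+f_p)$, under which colour $p$ acquires the additional Chern root~$u$.

Given $Z$, cap $\tau^*Z$ with $u^i$ and with the localised top Chern class of $\calV_p^*\otimes\calS$, and push the result to $\frZ(d+f_p)$. The integral of $P\in\Lambda_{d+f_p}$ over the new cycle is
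$$
\int_Z\tau_*\Bigl(u^iP\prod_j(u-u_{p,j})\Bigr)
=\int_Z[u^{-1}]\ u^{i-w_p}P\prod_{r,j}(u-u_{r,j})^{(f_p,f_r)}.
$$
Here we expand at $u=\infty$, and use the formula $\tau_*g(u)=[u^{-1}]\,g(u)/\prod(u-\kappa)$, where $\kappa$ runs over the Chern roots of~$\calK$. By~\eqref{residue}, this is the action of $e_p[i]$ up to sign. The claim follows.

Thus $\frQ(w)_d$ lies in the image of the map $H_*(\frM(d,w),\CC)\to\Lambda_d^*$ transposed to the Kirwan map. By the equality of dimensions, this map is injective and its image is $\frQ(w)_d$. This proves all the assertions of~(1).

(2) Let $a_d(q)$ be the Kac polynomial, which counts absolutely indecomposable representations of dimension $d$ over~$\mathbb F_q$. Hua's formula~\cite{Hua} states that
$$
A_0=\Exp\Bigl(\frac1{q-1}\sum_{d\ne0}a_d(q)x^d\Bigr),
$$
where $\Exp$ is the plethystic exponential. The space $\frC$ is purely even, so \eqref{denominator} shows that $\frC_d$ has character $q^{-1}a_d(q)/(1-q^{-1})$. The degree on $\frC$ is the negative of the conformal weight, and $\partial$ has degree~$-1$. Moreover, $\partial$ is injective on $\calF_d$ for $d\ne0$. Indeed, on this polynomial ring it is multiplication by $\sum d_pf_p[-1]$ plus a derivation that preserves polynomial degree. Hence $\frC_d/\partial\frC_d$ has character $q^{-1}a_d(q)$, as required.
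\end{proof}

\section*{Appendix: remarks and open problems}

\subsection*{A mixed example}
Take the lattice with $(f_p,f_r)=-m\le0$ for $1\le p,r\le k$, and add a real colour $0$ with $(f_0,f_p)=-1$. Let $F$ and $G$ be the series with constant term $1$ defined by
$$
F=\prod_{p=1}^k(1-x_pGF^m)^{-1},\qquad(G-1)(G-x_0)=x_0F.
$$
Direct substitution shows that the solution of~\eqref{Qsys} is
$$
Q_{p,1}=\frac1{1-x_pGF^m}\quad(p\ge1),\qquad
Q_{0,a}=\frac{(G-x_0)-(G-1)x_0^a}{1-x_0}.
$$
So for the vacuum with $w_0=b$ and $w_1=\dots=w_k=c$, the generating function of dimensions is the algebraic function~$G^bF^c$.

\subsection*{Negative values of $m$}
The lattices with $(f_p,f_r)=N>0$ for all $p,r$ violate~\eqref{range} when $k\ge2$, but they can be treated directly. For one colour and even $N$, this was done by B.~Feigin and E.~Feigin using Jack polynomials~\cite{FF}. The nonsymmetric version of their idea gives the multilinear component.

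\begin{proposition}
Let $k=n$ and $(f_p,f_r)=N>0$ for all $p,r$. Take the vacuum $(w,\ldots,w)$ at level one, and put $M=\max(0,w-\lfloor N/2\rfloor(n-1))$. The component of $\frQ$ of content $f_1+\dots+f_n$ is the permutation representation of $S_n$ on all maps $\{1,\ldots,n\}\to\{1,\ldots,M\}$ if $N$ is even, and on the injective maps if $N$ is odd.
\end{proposition}

\begin{proof}
Let $\Delta=\prod_{i<j}(u_i-u_j)$. By~\eqref{residue}, our space is $\CC[u_1,\ldots,u_n]/I_N$, where
$$
I_N=\{g:\Res\,gP\Delta^N(u_1\cdots u_n)^{-w}=0\text{ for all polynomials }P\}.
$$
For odd $N$ this holds up to a twist by the sign, which will not matter.

Let $N=2c$, and consider the constant term pairing
$$
\langle g,h\rangle=\CT\,g(u)h(u^{-1})\prod_{i\ne j}(1-u_i/u_j)^c.
$$
Then $g\in I_N$ if and only if $g$ is orthogonal to all $u^\mu$ with $\mu\in\ZZ^n$ and $\max\mu<w-c(n-1)$. The nonsymmetric Jack polynomials $E_\mu$ form an orthogonal basis of Laurent polynomials. They are unitriangular with respect to monomials, and the exponents occurring in $E_\mu$ lie in the convex hull of $S_n\mu$; see~\cite{Op}. Hence $I_N$ is spanned by the $E_\mu$ with $\mu\in\NN^n$ and $\max\mu\ge M$. The monomials with all exponents less than $M$ span an $S_n$-stable complement.

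Let $N=2c+1$. Then $g\in I_N$ if and only if $\Alt(gP)/\Delta\in I_{N+1}$ for all~$P$. The pairing $\Alt(gP)/\Delta$ is perfect over the ring of symmetric polynomials, so $I_N$ is generated by the symmetric elements of~$I_{N+1}$. By the even case, these have codimension $\binom Mn$ among symmetric polynomials. The quotient is therefore a sum of $\binom Mn$ regular representations.
\end{proof}

\subsection*{Open problems}
We do not have a formula for arbitrary lattices, and we do not expect a simple one. If $(f_p,f_r)\ge0$ for $p\ne r$, the multilinear component of $\frQ(w)$ is nonzero exactly when $\prod_{p<r}(u_p-u_r)^{(f_p,f_r)}$ lies outside the ideal $(u_1^{w_1},\ldots,u_k^{w_k})$. This is the colouring criterion of Alon and Tarsi~\cite{AT}. One special case asks whether the numbers of even and odd Latin squares of a given order differ.

Under~\eqref{range}, it would be interesting to compute $\ch\frQ(\bw)$ when the vectors $w^a$ are not totally ordered. It would also be desirable to extend the admissible monomials of~\cite{Do} to a basis of $\frQ(w)$. By Theorem~\ref{QuiverTh}, this would give a combinatorial basis of the homology of quiver varieties. The conjecture of~\cite{Do} on punctual Hilbert schemes is not addressed here.

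\end{document}
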